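\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\calB}{\mathcal B}
\newcommand{\calG}{\mathcal G}
\newcommand{\calR}{\mathcal R}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\im}{Im}

\title{Chaotic dynamics for the two body problem with arbitrary masses on the Lobachevsky plane and on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the two body problem on the Lobachevsky plane is chaotic for any masses.
Apart from a compact set of parameters, almost every level with hyperbolic momentum and energy below
the escape energy contains a horseshoe. The same is true on a sphere below any given energy.
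In particular, arbitrarily small curvature of either sign creates chaos.
The separatrices of the collinear motions are shown to split at the escape energy on the Lobachevsky plane.
Analytic continuation carries the splitting to the other levels and, through complex values of the curvature, to the sphere.
\end{abstract}

\section{Introduction}

A law of attraction for a space of constant curvature was proposed by Lobachevsky and Bolyai;
for the history of the subject see \cite{BGMM,Shch}.
If one of two bodies is held fixed, the bounded orbits of the other are closed, as in the Euclidean case.
If both are free, there is no Galilean group to separate the motion of the center of mass,
and reduction by isometries leaves a system with two degrees of freedom.
The basic question is whether curvature alone makes the motion of two bodies chaotic.

Computed Poincar\'e sections indicate that it does \cite{BMK}.
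Additional meromorphic integrals were excluded for the restricted problem in \cite{Zig,MP}
and for the full problem in \cite{Shch}, but these theorems produce no real chaotic trajectories.
Bolotin \cite{Bol} constructed such trajectories on a sphere, for a small mass ratio and weak attraction.
They shadow chains of geodesic arcs joining collisions.
This requires geodesics to meet again and, as noted in \cite{Bol}, has no analog on the Lobachevsky plane.
We know of no proof of chaos there for any masses.

Another mechanism was suggested by Jackman \cite{Jac}, who averaged the problem for two close bodies.
The averaged system has two unstable periodic collision orbits joined by separatrices,
and he proposed their splitting as the likely cause of nonintegrability.
The averaged system is integrable to every order, so no finite order of perturbation theory detects this splitting.

In this paper we prove the splitting for all masses, both signs of the curvature, and almost all values of the
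first integrals in a region much larger than that of close bodies.
We do not estimate its size for close bodies. Instead we follow the separatrices up to the escape energy on the
Lobachevsky plane, where their splitting is large and can be computed.
Coincidence of separatrices is an analytic condition on the parameters, so it is exceptional.
To reach the sphere, we rotate the curvature and the momentum in opposite directions in the complex plane,
which keeps the periodic orbits hyperbolic.

Analyticity in a parameter was used in a similar way by Moser \cite{Mos} for the Sitnikov problem and by Xia \cite{Xia}
for the restricted three body problem. Our description of the motion near escape is akin to the Kepler map for comets \cite{Pet}.

\section{Main result}

We choose units in which the curvature is $\pm1$, the masses satisfy $m_1+m_2=1$, and the constant of interaction is $1$.
The Hamiltonian is
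$$
H=\frac{|\mathbf p_1|^2}{2m_1}+\frac{|\mathbf p_2|^2}{2m_2}-U(\rho),
$$
where $\rho$ is the distance between the bodies, $U=\cot\rho$ on the sphere, and $U=\coth\rho$ on the Lobachevsky plane.
In the latter case $h=-1$ is the escape energy.

Let $C$ be the square of the total momentum. On the sphere, $C=|\mathbf M|^2$, where $\mathbf M$ is the angular momentum.
On the Lobachevsky plane $C$ is the Minkowski square, with the sign chosen so that $C>0$ for a single moving particle.
Momenta with $C>0$ are called hyperbolic.
After reduction by orientation preserving isometries the phase space has dimension 5,
and the levels $\{H=h,\ C=\mathrm{const}\}$ have dimension 3.

We call the level $(h,C)$ {\it chaotic} if it contains a horseshoe without collisions.
This means a compact hyperbolic invariant set on which the flow is a suspension of a transitive
topological Markov chain with positive entropy.

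\begin{thm}
\label{thm:main}
Let the masses be arbitrary. On the Lobachevsky plane and on the sphere there exist a connected open set
$\Omega$ of values $(h,C)$ and a proper real analytic subset $Z\subset\Omega$ such that:
\begin{itemize}
\item Every level in $\Omega\setminus Z$ is chaotic.
\item $\Omega$ contains all but a compact subset of the quadrant $\{h\le h_0,\ C>0\}$.
Here $h_0=-1$ on the Lobachevsky plane, and $h_0$ is any number on the sphere.
\item For any $\theta<4$, $\Omega$ contains all $(h,C)$ with $0<C/2\le\theta(C/2-h)$ and $C/2-h$ sufficiently large.
\end{itemize}
\end{thm}

The set $Z$ is closed and nowhere dense in $\Omega$ and has zero area.
The second item covers every energy $h\le h_0$ when $C$ is small or large, and every $C>0$ when the energy is low.

The third item is the Euclidean limit. In the plane, $C/2$ is the kinetic energy of the center of mass and $C/2-h$ is the binding energy.
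After rescaling, large binding energy is the same as small curvature.

On the Lobachevsky plane we can say more about the exceptional levels.

\begin{thm}
\label{thm:lob}
For any masses there is $C_0>0$ with the following property.
For every $C\in(0,C_0)$ the level $(-1,C)$ of the problem on the Lobachevsky plane is chaotic.
So are all levels $(h,C)$ with $h<-1$, except possibly for finitely many $h$ or a sequence $h\to-\infty$.
\end{thm}

\begin{cor}
For any masses and either sign of the curvature, every real analytic first integral $F$ of the reduced two body problem
satisfies $dF\wedge dH\wedge dC\equiv0$.
\end{cor}

Indeed, $F$ is constant on a connected component of the regular part of a level if this component contains a horseshoe \cite{Mos}.
Horseshoes persist under small changes of $(h,C)$. Hence the identity holds on an open set, and so everywhere.

We do not prove that $Z$ or the omitted compact set is empty, and we do not treat $C\le0$.
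The levels studied in \cite{Bol} have large positive energy and $h\approx C/2$, so that result is not contained in ours.

\section{Reduced 2 body problem}
\label{sec:red}

We keep the curvature $\kappa$ as a parameter and write
$$
\sn\rho=\frac{\sin(\sqrt\kappa\rho)}{\sqrt\kappa},\qquad \cs\rho=\cos(\sqrt\kappa\rho),\qquad
\ct\rho=\frac{\cs\rho}{\sn\rho},\qquad m=m_1m_2.
$$
The reduction is well known \cite{Shch,BGMM}; we use the moving frame of \cite{Jac}.
On the geodesic through the bodies, give them the arc length coordinates $s_1=m_2\rho$, $s_2=-m_1\rho$.
Attach the frame formed by the tangent and the normal at $s=0$.
If this frame has velocity $(v_1,v_2)$ and angular velocity $\omega$, the velocity of the $i$th body is
$(v_1+\dot s_i,\ v_2\cs s_i+\omega\sn s_i)$.
Let $p,P,-Y,G$ be the momenta corresponding to $\dot\rho,v_1,v_2,\omega$, and put $\mu=(P,Y,G)$.
The Legendre transform gives
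\begin{equation}
\label{eq:H}
H=\frac{p^2}{2m}+\frac{P^2}2+K-\ct\rho,\qquad
K=\sum_{i=1}^2\frac{m_i(G\cs s_i+Y\sn s_i)^2}{2m\sn^2\rho}.
\end{equation}
The nonzero brackets and the Casimir function are
$$
\{\rho,p\}=1,\quad \{Y,G\}=P,\quad \{G,P\}=Y,\quad \{P,Y\}=\kappa G,
$$
$$
C=P^2+Y^2+\kappa G^2.
$$
Eliminating $P^2$, we obtain $H=C/2+H_0+R$, where
\begin{equation}
\label{eq:R}
H_0=\frac{p^2}{2m}+\frac{G^2}{2m\sn^2\rho}-\ct\rho,\qquad
R=\frac{c-1}2Y^2+bGY-\kappa\frac{1+c}2G^2,
\end{equation}
and
\begin{align*}
c&=\sum_i\frac{m_i\sn^2s_i}{m\sn^2\rho}=1+\kappa m\rho^2+O(\kappa^2\rho^4),\\
b&=\sum_i\frac{m_i\sn s_i\cs s_i}{m\sn^2\rho}=\frac23\kappa(m_1-m_2)\rho+O(\kappa^2\rho^3).
\end{align*}
The term $C/2$ does not affect the motion. We regard the value $E=h-C/2$ of $H_0+R$ as a parameter.

The function $H_0$ is the Hamiltonian of the Kepler problem with polar angle $\varphi=\arg(P+iY)$.
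Along its orbits, $d^2\ct\rho/d\varphi^2+\ct\rho=m/G^2$.
So under the flow of $H_0$ the vector $\mu$ returns to its initial value after each oscillation of $\rho$.

The system has a symmetry $S$ and a time reversing symmetry $\iota$:
$$
S:(Y,G)\mapsto(-Y,-G),\qquad \iota:(p,P)\mapsto(-p,-P).
$$
For $C>0$ the fixed points of $S$ on a level form two {\it collinear orbits} $\gamma_\pm$, with $\mu=(\pm\sqrt C,0,0)$.
They are interchanged by $\iota$. We consider only levels where they are bounded.
Then $\rho$ oscillates on $\gamma_\pm$ between $0$ and the {\it amplitude} $d$, defined by
$$
\ct d=C/2-h.
$$

To regularize collisions, write
$$
H_0+R=\frac{p^2}{2m}+\frac{G^2}{2m\rho^2}-\frac1\rho+\Phi(\rho,G,y,\kappa),\qquad y=\rho Y.
$$
By the expansions of $b$ and $c$, the function $\Phi$ is analytic also at $\rho=0$.
Introduce an angle $\vartheta$ with $\dot\vartheta=G/(m\rho^2)$, and set $x=\rho e^{i\vartheta}$, $u=(P+iY)e^{-i\vartheta}$.
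The equations of motion give
$$
m\ddot x=-\frac x{\rho^3}-\Phi_\rho\frac x\rho-i\Phi_y\bar u,\qquad
\dot u=i\Phi_Gu+\kappa G\Phi_y\bar x,\qquad \dot G=-\rho P\Phi_y.
$$
The Levi-Civita substitution $x=w^2$, $dt=\rho\,d\tau$ turns the first two equations into
\begin{equation}
\label{eq:LC}
2mw''=(E-\Phi)w-\rho(\Phi_\rho w+i\Phi_y\bar w\bar u),\qquad
u'=\rho(i\Phi_Gu+\kappa G\Phi_y\bar w^2),
\end{equation}
where $\rho=|w|^2$, $G=2m\im(\bar ww')$ and $y=\im(w^2u)$.
This system is analytic in all variables and parameters, and $2m|w'|^2=1$ at a collision.
We use it to continue trajectories through collisions. Then $\gamma_\pm$ are periodic orbits.

\begin{lem}
\label{lem:trans}
Take a segment of the solution with $\mu=0$ between two transversal sections in $\{\rho>0\}$,
each of the form $\rho=\mathrm{const}$ or $p=0$.
The transition map $\mu\mapsto\hat\mu$ is analytic in $(\mu,E,\kappa)$ near $\mu=0$.
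It commutes with $S$, fixes each point of the $P$ axis, and satisfies $\hat\mu=\mu+O(|\mu|^2)$.
Its quadratic part exceeds that of the same map for $H_0$ by $\{\mu,\int R\,dt\}$,
where the integral is taken along the segment with $\mu$ frozen.
\end{lem}

\noindent{\it Proof.}
Analyticity follows from (\ref{eq:LC}), with $\vartheta=0$ at the initial point. The $P$ axis consists of collinear motions.
For $\mu=0$ the function $w$ is real, so $e^{i\vartheta}=1$.
The derivatives of $u$ and $G$ are $O(|\mu|^2)$.
Hence the quadratic parts of their increments are integrals along the solution with $\mu=0$,
and $R$ contributes $\{\mu,\int R\,dt\}$ to them.
The final value of $e^{i\vartheta}$ is needed only to first order in $\mu$.
To this order it does not depend on $R$, which enters the equation and the initial data for $w$
only through terms $O(|\mu|^2)$.
\qed

\medskip

Section \ref{sec:general} gives conditions on $\gamma_\pm$ under which a level is chaotic unless the separatrices coincide.
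They are verified in sections \ref{sec:small} and \ref{sec:escape}.
The analytic continuation is carried out in section \ref{sec:last}.

\section{Reversible systems with two saddles}
\label{sec:general}

Let $\Sigma$ be an analytic section of the regularized flow on a level $(h,C)$, diffeomorphic to an annulus
and meeting $\gamma_\pm$ in single points $z_\pm$.
Let $f$ be the return map, defined on an open subset of $\Sigma$.
Assume that $\rho$ has exactly one minimum between $z$ and $f(z)$, and that the value $\calG(z)$ of $G$ at this minimum is analytic.
If $\calG(z)\ne0$, there is no collision between $z$ and $f(z)$.

Assume also that $\iota$, composed with a shift along trajectories, defines an analytic involution $J$ of an open subset of $\Sigma$, with
$$
Jz_+=z_-,\qquad JfJ=f^{-1}.
$$
We require $J$ to be a reflection: near each of its fixed points, $J(x,y)=(-x,y)$ in suitable analytic coordinates.

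We call $(h,C)$ {\it admissible} if such $\Sigma,f,J$ exist, depend analytically on the parameters near $(h,C)$,
and have the following properties.
\begin{itemize}
\item[(A1)] The points $z_\pm$ are saddles of $f$ with positive multipliers.
\item[(A2)] The unstable curve of $z_\pm$ contains a compact arc $U_\pm$, lying in the domains of $f$ and $J$,
which starts at $z_\pm$ and passes from one side of the curve $\Fix J$ to the other.
\item[(A3)] On each of the four arcs $U_\pm$, $JU_\pm$ the function $\calG$ has a simple zero at the saddle and is positive elsewhere.
\end{itemize}
These conditions are open. The arc $JU_\pm$ lies on the stable curve of $z_\mp$.

Let $Z_\pm$ be the set of admissible values for which the separatrices leaving $\gamma_\pm$ are {\it doubled}.
This means that $W^u(\gamma_\pm)\setminus\gamma_\pm$ and $W^s(\gamma_\mp)\setminus\gamma_\mp$ coincide as immersed surfaces.
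The definition does not depend on $\Sigma$.

\begin{thm}
\label{thm:general}
Near every admissible value, each of the sets $Z_\pm$ is the common zero set of a family of real analytic functions.
Every admissible level outside $Z_+\cap Z_-$ is chaotic.
\end{thm}

The second statement is a variant of results of Burns and Weiss \cite{BW}.
We prove it by following paths, as in \cite{KY}, because we have to avoid collisions.
We also use Katok's theorem \cite{Kat}, in the following form:
{\it if a $C^2$ diffeomorphism of a closed surface has positive topological entropy on a compact invariant set,
then every neighborhood of this set contains a horseshoe.}
This is \cite[Theorem 3.3]{ACW} combined with the variational principle and Ruelle's inequality.

\medskip

\noindent{\it Proof.}
{\it Step 1: doubling is a local analytic condition.}
Parametrize $U_+$ by a regular analytic curve $\psi$ with $\psi(0)=z_+$ and $f\psi(s)=\psi(\Lambda s)$, $\Lambda>1$.
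Let $q=\psi(s_0)$ be a point where $U_+$ changes sides of $\Fix J$.
If the separatrices are doubled, the germs of $U_+$ and $JU_+$ at $q$ agree.

Conversely, suppose they agree. Then $\psi(s)=J\psi(\chi(s))$ near $s_0$, where $\chi$ is decreasing and $\chi(s_0)=s_0$.
This identity continues analytically over $[s_0,\Lambda s_0]$.
Indeed, $\chi$ stays in $(0,s_0]$, since $\psi$ does not take the value $z_-$.
So the identity holds on a fundamental domain, and the whole unstable branch is
\begin{equation}
\label{eq:conn}
\psi((0,s_0])\cup J\psi((0,s_0]).
\end{equation}
This is also a stable branch of $z_-$. The other branch is its image under $S$. Hence $(h,C)\in Z_+$.

Take coordinates at $q$, analytic in the parameters, with $J(x,y)=(-x,y)$.
If $U_+$ is transversal to $\Fix J$ at $q$, then for nearby parameters it is locally a graph $y=v(x)$,
and $Z_+$ is given by $v(x)-v(-x)\equiv0$.
Otherwise it is a graph $x=v(y)$ with $v$ changing sign, $JU_+$ is the graph $x=-v(y)$,
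and no nearby parameter lies in $Z_+$.
The same applies to $Z_-$, which proves the first statement.
In both cases we also see that, outside $Z_+$, the arc $U_+$ passes at $q$ from one side of $JU_+$ to the other.

\smallskip

{\it Step 2: returning paths.}
By symmetry, suppose that $(h,C)\notin Z_+$.
Let $N$ be a compact connected neighborhood of the four arcs, with smooth boundary, in the domain of $f$.
Let $N^+$ be the part of its interior where $\calG>0$.
By the Grobman--Hartman theorem there are small topological charts $(x_\pm,y_\pm)$ at $z_\pm$ in which $f(x,y)=(2x,y/2)$.
We choose them so that $U_\pm$ starts along the positive $x_\pm$ axis and $JU_\mp$ along the positive $y_\pm$ axis.
By (A3), the closed positive quadrants, without their vertices, lie in $N^+$.

Iterating a short arc of $U_+$ around $q$ in both directions, we find a segment $I=[x_1,x_2]\times\{0\}$ in the chart at $z_+$,
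a rectangle $\calB=[0,x_0]\times[y_1,y_2]$ in the chart at $z_-$, with $x_1,y_1>0$, and an integer $l$ with the following properties.
The curve $f^l(I)$ lies in the strip $y_1<y_-<y_2$ and joins $\{x_-<0\}$ to $\{x_->x_0\}$.
The intermediate iterates of $I$ lie in $N^+$. We may take $x_0$ as small as we wish.

Call a path in $\calB$ a {\it traverse} if it joins the two vertical sides.
If a path close to $I$ joins the lines $x_+=x_1$ and $x_+=x_2$, its image under $f^l$ contains a traverse.
We claim that for all large $n$ there are compact sets $\calB_n\subset\calB$ such that:
\begin{itemize}
\item[(a)] every traverse has a subpath in $\calB_n$ which $f^n$ maps onto a traverse;
\item[(b)] $f^j(\calB_n)\subset N^+$ for $0\le j<n$;
\item[(c)] $f^n(\calB_{2n})\cap\calB=\emptyset$.
\end{itemize}

Suppose first that $(h,C)\notin Z_-$. Then there are also a segment $I'$ at $z_-$ and a rectangle $\calB'$ at $z_+$
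with the same properties. For large $j$ the linear map $f^j$ stretches a subpath of any traverse of $\calB$ along $I'$,
as close to $I'$ as we wish. A fixed number of further iterations gives a traverse of $\calB'$ and then,
in the same way, a traverse of $\calB$.
Let $\calB_n$ be the set of points following this route, with $j=n-\mathrm{const}$.
Then (a) and (b) hold. Property (c) holds because $f^n(\calB_{2n})$ lies in the chart at $z_-$, below the line $y_-=y_1$.

Now let $(h,C)\in Z_-$. Then $z_-$ is joined to $z_+$ by an invariant arc of the form (\ref{eq:conn}).
The reflection $J$ preserves each side of this arc and interchanges the two positive quadrants,
so they lie on the same side of it.
Therefore, for small $x_0$, the orbit of any $z\in\calB$ with $x_-(z)>0$ follows the arc and passes through the open positive quadrant at $z_+$.
During this passage the quantities
$$
\hat x(z)=2^{-j}x_+(f^jz)\qquad\mbox{and}\qquad (x_+y_+)(f^jz)
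$$
do not depend on $j$. They are positive and continuous in $z$, and tend to $0$ as $x_-(z)\to0$.
Put
$$
\calB_n=\{z:\ x_1\le2^{n-l}\hat x(z)\le x_2\}.
$$
For large $n$, every traverse has a subpath in $\calB_n$ along which $2^{n-l}\hat x$ runs from $x_1$ to $x_2$.
As $n\to\infty$, we have $x_-\to0$ uniformly on $\calB_n$, so $f^{n-l}(\calB_n)$ is close to $I$.
This gives (a) and (b). The set $f^n(\calB_{2n})$ is close to the invariant arc, which does not meet $\calB$. This gives (c).

\smallskip

{\it Step 3: the horseshoe.}
By (c), the compact sets $\calB_{2n}$ and $\calB_n\cap f^{-n}(\calB_n)$ are disjoint.
By (a), orbits of $f^{2n}$ visit them in any prescribed finite order, and by compactness in any bi-infinite order.
By (b), $f$ therefore has a compact invariant set in $N^+$ with positive entropy.

Embed $\Sigma$ in a 2-sphere. The complements of $N$ and $f(N)$ consist of discs, one for each boundary circle.
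So $f|_N$ extends to a smooth diffeomorphism of the sphere. Katok's theorem gives a horseshoe in $N^+$.
\qed

\medskip

We need two families of admissible levels. For the first, rescale length and time so that the amplitude
and the constant of interaction both equal $1$. The curvature and the square root of the Casimir function become
\begin{equation}
\label{eq:scale}
\kappa=\pm d^2,\qquad V=\sqrt{Cd}.
\end{equation}

\begin{thm}
\label{thm:small}
The set
$$
\Gamma=\{V=0,\ \kappa<\pi^2\}\cup\{\kappa=0,\ 0\le V<\sqrt8\}
$$
has a neighborhood in which all points with $\kappa\ne0$, $V>0$ are admissible.
\end{thm}

\begin{thm}
\label{thm:escape}
On the Lobachevsky plane there is $d_1$ such that all levels with $h\le-1$, $C>0$ and $d>d_1$ are admissible.
If $m_1\ge m_2$, those with $h=-1$ do not belong to $Z_+$.
\end{thm}

\section{Proof of Theorem \ref{thm:small}}
\label{sec:small}

The next lemma is standard for real parameters, see \cite{FS}. We will also need it for complex ones.

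\begin{lem}
\label{lem:euler}
Let $U^0$ be a compact arc of an unstable separatrix of a real analytic planar vector field $X^0$, starting at the saddle $z_0$.
Let $X$ be holomorphic in a fixed complex neighborhood of $U^0$ and close to $X^0$ there, with $X(z_0)=0$.
For small $\eps>0$, the point $z_0$ is a saddle of $f=\mathrm{id}+\eps X$.
Its unstable curve has a parametrization $\psi$ which depends holomorphically on $\eps$ and on any holomorphic parameters of $X$.
As $\eps\to0$ and $X\to X^0$, it converges to a regular parametrization of $U^0$,
uniformly in a complex neighborhood of the parameter interval.
\end{lem}

\noindent{\it Proof.}
Put $z_0=0$ and write $X=L+X_2$, where $L$ is the linear part.
Let $Lv=\lambda v$, where $\lambda$ is close to the positive eigenvalue $\lambda^0$ of $DX^0(0)$ and $v$ is normalized holomorphically.
Put $\Lambda=1+\eps\lambda$. For $\psi(s)=vs+\sum_{n\ge2}\psi_ns^n$, the equation $\psi(\Lambda s)=f\psi(s)$ reads
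$$
\Big(\frac{\Lambda^n-1}\eps-L\Big)\psi_n=(X_2\circ\psi)_n,\qquad n\ge2.
$$
We have $|\Lambda|\ge1+\eps\lambda^0/2$, and the other multiplier has modulus less than $1$.
So the matrices on the left have uniformly bounded inverses.
The contraction principle gives a solution, bounded in the norm $\sum|\psi_n|r^n$ with $r>0$ independent of $\eps$ and $X$,
and holomorphic in the parameters.
Its coefficients converge to those of the solution of $\lambda^0s\psi'=X^0(\psi)$.
We extend $\psi$ by $\psi(\Lambda^ns)=f^n\psi(s)$ with $n\eps$ bounded.
Convergence of the extension is the convergence of Euler's method.
\qed

\medskip

Use the units (\ref{eq:scale}), so that $E=-\ct1$. Let $\Sigma$ be the section $p=0$ at the maxima of $\rho$,
with coordinates $(\varphi,g)$ given by
$$
\mu=V\big(\sqrt{1-\kappa g^2}\cos\varphi,\ \sqrt{1-\kappa g^2}\sin\varphi,\ g\big),\qquad \{\varphi,g\}=1/V.
$$
For $V>0$ we have $z_+=(0,0)$ and $z_-=(\pi,0)$.
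The involution $J=\iota$ is $\varphi\mapsto\pi-\varphi$, and $\calG\circ J=\calG\circ f^{-1}$.

The map $f$ is analytic in $(\varphi,g,\kappa,V)$ near $V=0$ by Lemma \ref{lem:trans}.
By (\ref{eq:LC}) it is also analytic near $\kappa=0$, provided the Kepler ellipse is not a circle, that is, $2V^2g^2<m$.
For $V=0$ and for $\kappa=0$ we have $f=\mathrm{id}$ and $\calG/V=g$. Therefore
\begin{equation}
\label{eq:f}
f=\mathrm{id}+\kappa V X(\varphi,g,\kappa,V),\qquad \calG/V=g+O(\kappa V),
\end{equation}
where $X$ and the remainder are analytic.
On $\Gamma$, the field $X$ equals $(\calR_g,-\calR_\varphi)$, where $\calR$ is the limit of $(\kappa V^2)^{-1}\oint R\,dt$,
taken over a period of the Kepler motion.
For $V=0$ this is Lemma \ref{lem:trans}. For $\kappa=0$ it is the first order variation of the Kepler elements.
In both cases we use that the return map of $H_0$ is the identity for all $\kappa$.

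We claim that on $\Gamma$
\begin{equation}
\label{eq:av}
\calR=-c_0(g-r_+\tilde Y)(g-r_-\tilde Y),\qquad \tilde Y=\sqrt{1-\sigma g^2}\,\sin\varphi,
\end{equation}
with constants $c_0>0$, $r_-<0<r_+$ and $\sigma$ such that $1+\sigma r_\pm^2>0$.

Let $V=0$ and put $\sigma=\kappa$. By (\ref{eq:R}), $\calR$ is a quadratic form in $g,\tilde Y$ in which $g^2$ has a negative coefficient.
The difference $\sn(m_i\rho)-m_i\sn\rho$ has the sign of $\kappa$, so $(c-1)/\kappa>0$.
For $\kappa=0$ this ratio is $m\rho^2$. Hence $\tilde Y^2$ has a positive coefficient, and the form factors as stated.
The inequality $1+\sigma r_\pm^2>0$ needs a proof only for $\kappa<0$, and by scaling we may take $\kappa=-1$.
For $G=\pm Y\ne0$,
\begin{equation}
\label{eq:jensen}
R=(c\pm b)Y^2=\frac{\sum_i m_ie^{\pm2s_i}-1}{2m\sinh^2\rho}\,Y^2>0
\end{equation}
by convexity, since $\sum m_is_i=0$. For $G=0$, $Y\ne0$, we have $R<0$. Thus $|r_\pm|<1$, as required.

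Let $\kappa=0$ and put $\sigma=2V^2/m$. The Kepler ellipse has major semiaxis $1/2$, squared eccentricity $1-\sigma g^2$,
and apocenter in the direction $\varphi$. The time averages of $\rho Y/V$ and of its square are
$\frac34\tilde Y$ and $\frac18(\sigma g^2+5\tilde Y^2)$.
Also $R/\kappa\to\frac m2\rho^2Y^2+\frac23(m_1-m_2)\rho GY-G^2$. So $\calR$ is the period times
$$
\frac{5m}{16}\tilde Y^2+\frac{m_1-m_2}2\,g\tilde Y-\Big(1-\frac{V^2}8\Big)g^2.
$$
For $V^2<8$ this has the form (\ref{eq:av}), and the claim is proved.

By (\ref{eq:av}), $z_\pm$ are saddles of $X$. The part $g>0$ of the level $\calR=0$ consists of the two arcs
\begin{equation}
\label{eq:sep}
g=\frac{r_\pm\sin\varphi}{\sqrt{1+\sigma r_\pm^2\sin^2\varphi}},\qquad 0<\pm\varphi<\pi.
\end{equation}
On them $1-\sigma g^2>0$ and $\calR_g\ne0$, and $\calR_g$ has the same sign on both.
So one is a separatrix from $z_+$ to $z_-$, and the other is a separatrix from $z_-$ to $z_+$.
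Both cross $\Fix J=\{\cos\varphi=0\}$ transversally, and both are transversal to $g=0$ at their ends.
Now (A1)--(A3) follow from (\ref{eq:f}) and Lemma \ref{lem:euler}, applied to $\pm X$ with $\eps=|\kappa V|$.
\qed

\section{Proof of Theorem \ref{thm:escape}}
\label{sec:escape}

We return to the units with $\kappa=-1$, and put
$$
V=\sqrt C,\qquad W=\coth\rho-1,\qquad \delta^2=2W(d)=C-2(h+1).
$$
Then $\delta\asymp e^{-d}$ and $0<V\le\delta$, with $V=\delta$ exactly when $h=-1$.
The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ do not depend on $\delta$ and $V$.
The symbol $o(\cdot)$ refers to $\delta\to0$, uniformly in $V$.

In the variables $\xi=Y+G$, $\eta=Y-G$ we have $K=\frac12(A\xi^2+B\eta^2)-D\xi\eta$, where
$$
D=\frac1{4m\sinh^2\rho},\qquad A=D\sum_i m_ie^{2s_i},\qquad B=D\sum_i m_ie^{-2s_i}.
$$
For large $\rho$, $A\asymp e^{-2m_1\rho}$ and $B\asymp e^{-2m_2\rho}$. The equations and the integrals are
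\begin{gather}
\label{eq:out}
\dot P=-A\xi^2+B\eta^2,\quad
\dot\xi=P\big((1+2D)\xi-2B\eta\big),\quad
\dot\eta=P\big(2A\xi-(1+2D)\eta\big),\\
\label{eq:int}
P^2+\xi\eta=V^2,\qquad p^2/m+2K+P^2+\delta^2-V^2=2W.
\end{gather}
Interchanging the bodies replaces $(P,\xi,\eta)$ by $(-P,-\eta,-\xi)$. This preserves $G$ and interchanges $\gamma_\pm$.
So it is enough to verify (A1)--(A3) for $\gamma_+$, with no assumption on the order of the masses.

Fix a large $\rho_0$, depending only on the masses. We divide trajectories into {\it outer arcs}, where $\rho\ge\rho_0$,
and passages through $\rho<\rho_0$, which we treat as {\it jumps} $\mu\mapsto\hat\mu$.

\medskip

{\it Step 1: outer arcs.}
As $\rho\to\infty$, we have $-A'/A\to2m_1$ and $-B'/B\to2m_2$, while $D/\sqrt{AB}$ and $D'/\sqrt{AB}$ tend to $0$.
So on outer arcs $K\asymp A\xi^2+B\eta^2$ and $0\le-K_\rho\le c_1K$ with a constant $c_1<2$.
Since $K\le W$ and $\sinh^{-2}\rho=W(W+2)$, we get
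\begin{equation}
\label{eq:p}
-\dot p=\sinh^{-2}\rho+K_\rho\asymp e^{-2\rho}.
\end{equation}
By (\ref{eq:int}), $V^2\le P^2+|\xi\eta|\lesssim e^{-\rho}$, so $\rho$ is bounded on each level.
Hence every outer arc has one maximum of $\rho$ and returns transversally to $\rho=\rho_0$.

Let $\rho_*$ be the maximum of $\rho$ on an initial part of an outer arc.
Integrating (\ref{eq:p}) gives $p^2\gtrsim e^{-2\rho}-e^{-2\rho_*}$ on this part, so
\begin{equation}
\label{eq:dt}
dt\lesssim e^\rho\big(1-e^{2(\rho-\rho_*)}\big)^{-1/2}|d\rho|.
\end{equation}
Put
$$
a=\int_0^de^{(1-2m_1)\rho}\,d\rho.\qquad\mbox{Then}\quad a\gtrsim1,\quad \delta a\lesssim\delta^{\min(1,2m_1)}|\ln\delta|.
$$
If $\rho_*\le d+O(1)$, then (\ref{eq:dt}) gives
\begin{equation}
\label{eq:est}
\int dt\lesssim1/\delta,\qquad \int A\,dt\lesssim a,\qquad \int(A+B+D)\,dt=o(1/\delta).
\end{equation}
If the whole arc has maximum $\rho_*\ge\rho_0+1$, then by (\ref{eq:p}) the descent from $\rho_*$ to $\rho_*-1$ takes time $\gtrsim e^{\rho_*}$.

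\medskip

{\it Step 2: jumps.}
Apply Lemma \ref{lem:trans} with $E=-1-\delta^2/2$. Let $p_0$ be the value of $|p|$ at $\rho_0$ for $\mu=0$.
Along the outer arc with $\mu=0$ we have $\int\sinh^{-2}\rho\,dt=2p_0$.
So under the flow of $H_0$ the angle $\varphi$ gains $2p_0G/m$ on an outer arc, to first order, and loses the same amount modulo $2\pi$ in a jump.
The quadratic part of the true jump is therefore $\{\mu,\int R\,dt-p_0G^2/m\}$.
Here $2R=(A-D)\xi^2+(B-D)\eta^2-\xi\eta$, and $\{P,Q\}=-\xi Q_\xi+\eta Q_\eta$ for any function $Q$.
Using the symmetry $S$ and the fixed $P$ axis, we obtain for small $\mu$
\begin{equation}
\label{eq:jump}
\begin{gathered}
\hat P=P-\alpha\xi^2+\beta\eta^2+O\big((|\mu|+\delta)(\xi^2+\eta^2)\big),\\
\hat\xi-\xi,\quad \hat\eta-\eta,\quad \calG-G\ =\ O\big((|P|+\xi^2+\eta^2)(|\xi|+|\eta|)\big).
\end{gathered}
\end{equation}
The constants are
$$
\alpha=\int_{\rho\le\rho_0}(A-D)\,dt-\frac{p_0}{2m},\qquad \beta=\int_{\rho\le\rho_0}(B-D)\,dt-\frac{p_0}{2m},
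$$
evaluated for $\mu=0$, $\delta=0$. The integrands are positive as in (\ref{eq:jensen}), and $p_0\to0$ as $\rho_0\to\infty$.
We take $\rho_0$ so large that $\alpha,\beta>0$.

Let $\Sigma=\{\rho=\rho_0,\ p<0\}$, with $\mu$ in a small fixed ball, so that $f$ is a jump followed by an outer arc.
Let $J$ be the jump followed by $\iota$. Reversibility gives $J^2=\mathrm{id}$, $JfJ=f^{-1}$ and $\calG\circ J=\calG$.
The functions
$$
F=P+\hat P,\qquad \xi+\hat\xi,\qquad \eta+\hat\eta
$$
are coordinates near $\mu=0$, and $J$ changes the sign of the first only.
Hence on the invariant surface $C=V^2$ the map $J$ is a reflection in the curve $F=0$.

\medskip

{\it Step 3: hyperbolicity.}
The outer arc of $\gamma_+$ takes time $T\asymp1/\delta$, so $VT\asymp V/\delta\le1$.
The linearized equations are the last two equations (\ref{eq:out}) with $P=V$.
The linearized jump is $\mathrm{id}+O(V)$. By (\ref{eq:est}),
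$$
Df(z_+)=\begin{pmatrix}e^{VT}+o(V/\delta)&o(V/\delta)\\ O(Va)&e^{-VT}+o(V/\delta)\end{pmatrix}.
$$
This proves (A1). The unstable direction has slope $\eta/\xi=O(\delta a)$ at $z_+$.
By (\ref{eq:out}), (\ref{eq:est}) and (\ref{eq:jump}), the same holds along the whole outer arc.
Let $\mathcal W$ be the branch of $W^u(\gamma_+)$ which starts with $\xi>0$.

\medskip

{\it Step 4: estimates on the unstable manifold.}

\begin{lem}
\label{lem:trap}
Suppose a trajectory in $\mathcal W$ satisfies $P\ge\alpha\xi^2/4$ on its outer arcs up to some moment.
Then up to this moment $P$ strictly decreases along outer arcs and in jumps, $\xi$ increases along outer arcs,
the values $\xi_n$ of $\xi$ at the beginnings of successive outer arcs increase, and
\begin{equation}
\label{eq:cone}
0<\eta\lesssim\delta a\,\xi.
\end{equation}
\end{lem}

\noindent{\it Proof.}
Choose $\theta$ with $0<\theta<\min(1,2m_1)$ and $\theta>(2-\theta)(m_1-m_2)$.
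If $m_1>m_2$, any $\theta<1$ close to $1$ will do. Then $\delta a=o(\delta^\theta)$.
Assume for the moment that $\xi>0$ and
\begin{equation}
\label{eq:boot}
|\eta|\le\delta^\theta\xi
\end{equation}
on the part of the trajectory in question. Then $P^2\le V^2+4\delta^\theta P/\alpha$, so $\mu=o(1)$.

We have $e^{-\rho}\gtrsim\delta^{2-\theta}$.
Indeed, if $P\ge V/2$ or $V\le\delta/2$, then $W\ge\delta^2/8$ by (\ref{eq:int}).
Otherwise $\xi\eta\ge3\delta^2/16$, so $P\gtrsim\xi^2\gtrsim\delta^{2-\theta}$, and $W\ge P^2/2$.
By the choice of $\theta$,
$$
\frac{B\eta^2}{A\xi^2}\lesssim\delta^{2\theta}e^{2(m_1-m_2)\rho}=o(1).
$$
So (\ref{eq:out}) and (\ref{eq:jump}) give
\begin{equation}
\label{eq:mono}
\begin{gathered}
\dot P=-(1+o(1))A\xi^2,\qquad \dot\xi\ge P\xi/2,\\
\hat P=P-(\alpha+o(1))\xi^2,\qquad \hat\xi=(1+O(P))\xi.
\end{gathered}
\end{equation}
Thus $P$ decreases from $V$, and $\eta>0$ by (\ref{eq:int}).

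Next, every complete outer arc takes time $\gtrsim1/\delta$.
Let $\rho_*$ and $K_*$ be the values of $\rho$ and $K$ at its highest point.
Then $W(\rho_*)\le K_*+\delta^2/2=o(1)$, so $\rho_*>\rho_0+1$.
On the descent $A\xi^2\gtrsim K_*$, so $P$ loses an amount $\gtrsim K_*e^{\rho_*}$. This loss is at most $\delta$.
Hence $e^{-2\rho_*}\lesssim\delta e^{-\rho_*}+\delta^2$, and so $e^{\rho_*}\gtrsim1/\delta$, which gives the bound on the time.

Let $P_n$ be the value of $P$ at the end of the $n$th arc. By (\ref{eq:mono}),
\begin{equation}
\label{eq:grow}
\ln(\xi_{n+1}/\xi_n)\gtrsim P_n/\delta,
\end{equation}
because the jump contributes only $O(P_n)$.
So $\xi_n$ increases, and $\xi(t')\lesssim\xi(t)$ whenever $t'\le t$.

As long as $P\ge V/2$, we have $\rho\le d+O(1)$.
By (\ref{eq:est}) and (\ref{eq:grow}), the loss of $P$ on the $n$th arc and the following jump is
$$
\lesssim a\xi_{n+1}^2\lesssim\frac{\delta a}V(\xi_{n+1}^2-\xi_n^2).
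$$
On an incomplete arc the loss is $\lesssim a\xi^2\le(\delta a/V)\xi^2$. Summing from $n=-\infty$, we get
$$
\xi\eta=V^2-P^2\le2V(V-P)\lesssim\delta a\,\xi^2.
$$
This holds up to and including the first moment $t_1$, possibly just after a jump, at which $P\le V/2$.
Afterwards,
$$
\xi\eta\le V^2\le\tfrac43(\xi\eta)(t_1)\lesssim\delta a\,\xi(t_1)^2\lesssim\delta a\,\xi^2.
$$
So (\ref{eq:boot}) implies the stronger bound (\ref{eq:cone}).
By Step 3, (\ref{eq:boot}) holds in the remote past, and by (\ref{eq:jump}) a jump changes $\eta/\xi$ only by $O(\delta)$.
Hence (\ref{eq:boot}) can never fail.
\qed

\medskip

{\it Step 5: crossing the line of symmetry.}
Parametrize $\mathcal W\cap\Sigma$ by $\psi(s)$, $s>0$, with $f\psi(s)=\psi(\Lambda s)$ as long as this is defined.
Call $s$ {\it good} if $P>\alpha\xi^2/4$ on all outer arcs in the past of $\psi(s)$, including the point $\psi(s)$.
This is an open condition, and small $s$ are good.

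If $s$ is good, then $\psi(\Lambda s)$ is defined.
Indeed, $\mu=o(1)$ at $\psi(s)$ and after the jump, and the next outer arc returns to $\rho_0$ by Step 1.
If it returns outside the small ball, we regard $\psi(\Lambda s)$ as a point of the full section $\{\rho=\rho_0,\ p<0\}$.
By Lemma \ref{lem:trap}, such a value $\Lambda s$ is not good.

Not all $s$ are good. Otherwise, along a whole trajectory, $P$ would stay positive
and lose an amount $\gtrsim\xi_n^2$ in the $n$th jump, with $\xi_n$ increasing.
Let $s_*$ be the first value that is not good. Lemma \ref{lem:trap} applies to the past of $\psi(s_*)$.
The ratio $P/\xi^2$ strictly decreases along outer arcs, and $s_*/\Lambda$ is good.
Hence $P=\alpha\xi^2/4$ at $\psi(s_*)$. By (\ref{eq:mono}),
$$
F(\psi(s_*))=2P-(\alpha+o(1))\xi^2<0,\qquad\mbox{while}\quad F(z_+)=2V>0.
$$
So $U_+=\psi([0,s_*])$, on which $\mu=o(1)$, satisfies (A2).
By (\ref{eq:jump}) and (\ref{eq:cone}), $\calG=(\frac12+o(1))\xi$ on $U_+$, which gives (A3).
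Admissibility is proved.

\medskip

{\it Step 6: splitting at the escape energy.}
Now let $V=\delta$ and $m_1\ge m_2$.
On $U_+$ we have $P>0$ and $P\circ J=-\hat P\ge-V$.
If the separatrices were doubled, (\ref{eq:conn}) would give $P\ge-V$ on all of $\mathcal W\cap\Sigma$.
We will find a point of this set with $P<-V$.

Put $\bar\alpha=\alpha+\int A\,dt$, with the integral over the outer arc of $\gamma_+$.
By (\ref{eq:est}) and $|p|\lesssim e^{-\rho}$, we have $\bar\alpha\asymp a$. Set
$$
x=\bar\alpha\xi^2/\delta,\qquad y=P/\delta,\qquad \lambda=e^{2\pi\sqrt m}.
$$
Consider a part of a trajectory on which $x$, $1/x$ and $y$ are bounded and $\rho\le d+O(1)$.
By (\ref{eq:int}), $\eta/\xi=O(\delta a)$ there. Since $m_1-m_2<1$, it follows that $B\eta^2=o(A\xi^2)$. Moreover,
$$
K/W\lesssim\xi^2e^{2m_2\rho}\lesssim\delta^{1-2m_2}/a=o(1),
$$
because either $m_2<1/2$, or $m_2=1/2$ and $a=d\to\infty$.
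Cut the trajectory at $\rho=d-\sqrt d$ into {\it near parts}, each containing one jump, and {\it far parts}.

On a near part $\delta^2=o(W)$, so $p^2=(2m+o(1))W$ for $\rho\ge\rho_0$, just as on $\gamma_+$.
Its duration is $o(1/\delta)$, so $x$ changes by $o(1)$.
By (\ref{eq:dt}), $\int A\,dt=o(a)$ on any far part, including that of $\gamma_+$.
Therefore a near part decreases $y$ by $x+o(1)$, and a far part changes $y$ by $o(1)$.

Suppose that $y$ is bounded away from $0$ at the beginning of a far part.
Then the bound $\rho\le d+O(1)$ on this part follows from (\ref{eq:int}). By (\ref{eq:int}) and (\ref{eq:p}),
$$
\dot p=-(1+o(1))(p^2/m+P^2).
$$
At both ends $|p|/\delta\to\infty$. Hence $\ln\xi$ changes by
$$
(1+o(1))\int P\,dt=\int_{-\infty}^\infty\frac{P\,dp}{p^2/m+P^2}+o(1)=\pi\sqrt m\,\sgn y+o(1).
$$
These estimates also bound the changes of $x$ and $y$ on any initial portion of a near or far part.
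So, by continuity, the assumed bounds persist through any fixed number of parts,
provided $y$ is bounded away from $0$ at the end of each near part.
Let $x_n,y_n$ be the values at the end of the $n$th near part. We have shown that
\begin{equation}
\label{eq:limit}
x_{n+1}=\lambda^{\sgn y_n}x_n+o(1),\qquad y_{n+1}=y_n-x_{n+1}+o(1).
\end{equation}

Choose $x_*$ with
$$
2\,\frac{\lambda-1}{\lambda+1}<x_*<\lambda-1.
$$
Note that then $x_*>(\lambda-1)/\lambda$.
On $U_+$ we have $0\le1-y^2\lesssim x$ by (\ref{eq:cone}), and $y\le x/4$ at $\psi(s_*)$.
So $x$ runs along $U_+$ from $0$ to a value $\gtrsim1$.
Fix a large integer $j$, take a point of $U_+$ with $x=x_*\lambda^{-j}$, and give its near part the number $-j$.
Then $y_{-j}=1+O(\lambda^{-j})$, with a constant independent of $j$. Now let $\delta\to0$.
By induction, (\ref{eq:limit}) gives $x_n=x_*\lambda^{-|n|}+o(1)$ for $|n|\le j$ and, with errors $O(\lambda^{-j})+o(1)$,
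$$
y_{-1}=1-\frac{x_*}{\lambda-1}>0,\qquad y_0=1-\frac{\lambda x_*}{\lambda-1}<0,\qquad
y_j=1-\frac{\lambda+1}{\lambda-1}\,x_*<-1.
$$
On the $j$th near part $y$ varies by $O(\lambda^{-j})$. So $P<-V$ where this part crosses $\Sigma$,
and the separatrices are not doubled.
\qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:lob}}
\label{sec:last}

Number the bodies so that $m_1\ge m_2$.
Take for the neighborhood in Theorem \ref{thm:small} a union of small squares centered on $\Gamma$.
For each sign of $\kappa$, its part with $V>0$ is connected.
Let $\Omega$ be the connected component of the admissible set which contains this part.
On the Lobachevsky plane, $\Omega$ also contains the levels of Theorem \ref{thm:escape}.
Indeed, decreasing $C$ to $0$ with $d$ fixed preserves the inequality $h\le-1$ and leads into the neighborhood of $\Gamma$.

Consider the quadrant $h\le h_0$, $C>0$. There
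$$
Cd\le2d(\ct d+h_0),
$$
which is less than $3$ for small $d$. So by Theorem \ref{thm:small} the points with $d$ less than some $d_0$ lie in $\Omega$.
On the sphere, $\cot d\ge-h_0$ gives a bound $d\le d_1<\pi$.
On the Lobachevsky plane, the points with $d>d_1$ lie in $\Omega$.
For $d_0\le d\le d_1$, the points with $C$ less than some $C_1>0$ lie in $\Omega$ by Theorem \ref{thm:small}.
The remaining points form a compact set. This proves the second item of Theorem \ref{thm:main}.
The third follows from Theorem \ref{thm:small}, since $d\to0$ and $d\,(C/2-h)\to1$ as $C/2-h\to\infty$.

Put $Z=Z_+\cap Z_-\cap\Omega$. By Theorem \ref{thm:general} and the identity theorem,
each of the sets $Z_\pm\cap\Omega$ is either all of $\Omega$ or nowhere dense.
It remains to show that one of them is not all of $\Omega$.

\medskip

{\it The Lobachevsky plane.}
For small $C>0$ the level $(-1,C)$ has $d>d_1$, so it is not in $Z_+$ by Theorem \ref{thm:escape}.
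This proves Theorem \ref{thm:main} in this case.
For small $C$ the whole half-line $h\le-1$ lies in $\Omega$.
The analytic set $Z_+$ does not contain its end point, so it meets the half-line in a set without accumulation points.
This proves Theorem \ref{thm:lob}.

\medskip

{\it The sphere.}
We use the maps (\ref{eq:f}) for small complex $\kappa$ and $V$.
Let $X^0=-X|_{\kappa=V=0}$. One of the arcs (\ref{eq:sep}) is an unstable separatrix of the saddle $(0,0)$ of $X^0$.
Let $U^0$ be a compact initial part of it which crosses $\varphi=\varphi_0$, where $\varphi_0=\pm\pi/2$.
The field $X$ is holomorphic in a complex neighborhood of $U^0\times\{\kappa=V=0\}$ and vanishes at $\varphi=g=0$.
For small $r>0$ consider the path
$$
\kappa=-re^{it},\qquad V=re^{-it},\qquad 0\le t\le\pi.
$$
Along it $\kappa V=-r^2$, so $f=\mathrm{id}+r^2(X^0+O(r))$.
By Lemma \ref{lem:euler}, near $\varphi_0$ the unstable curve of $(0,0)$ is a graph $g=v(\varphi,\kappa,V)$,
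with $v$ holomorphic for $(\kappa,V)$ in a connected neighborhood of the path. Put
$$
\Delta(s,\kappa,V)=v(\varphi_0+s,\kappa,V)-v(\varphi_0-s,\kappa,V).
$$

Real parameters near the initial point $(-r,r)$ describe levels in $\Omega$ on the Lobachevsky plane, and $(0,0)$ represents $\gamma_+$.
Real parameters near the final point $(r,-r)$ describe levels in $\Omega$ on the sphere.
There $(0,0)$ represents $\gamma_-$, because $V<0$.
In both cases, by Step 1 of the proof of Theorem \ref{thm:general},
the separatrices leaving this orbit are doubled exactly when $\Delta$ vanishes for all small $s$.

Suppose that on the sphere $\Omega\subset Z_-$. Then $\Delta=0$ for real parameters near $(r,-r)$.
By analytic continuation, $\Delta\equiv0$ along the whole path.
So on the Lobachevsky plane $Z_+\cap\Omega$ has an interior point, which contradicts the case already proved.
Hence $Z\ne\Omega$ on the sphere too.
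\qed

\end{document}
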